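# Two-weight mixed-norm inequalities for Fock projections with arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize boundedness and compactness of the maximal Fock projection between weighted mixed-norm spaces on $\mathbb C^n$, for all exponents in $(0,\infty]$ and all pairs of positive radial weights. For the Fock projection itself we do the same in two situations: for all exponents when one weight is regular and the other is arbitrary, and for all weights when the angular exponents satisfy $p_2\le2\le p_1$. The case of two Gaussian weights on $\mathbb C$ is the recent classification of Fang and Tien. For general weights the two operators are no longer equivalent.

## 1. Introduction

Fix $n\ge1$ and $t>0$, and put $D=2n-1$. Let $\sigma$ be normalized measure on the unit sphere $S\subset\mathbb C^n$, and let $d\mu=r^D\,dr$ on $(0,\infty)$. For $0<p,q\le\infty$ set
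$$M_p(F,r)=\|F(r\,\cdot)\|_{L^p(\sigma)},\qquad \|F\|_{p,q}=\|M_p(F,\cdot)\|_{L^q(\mu)}.$$
A *weight* is any measurable $\omega:(0,\infty)\to(0,\infty)$, viewed as a radial function. The space $L^{p,q}_\omega$ has quasi-norm $\|\omega f\|_{p,q}$. We study the Fock projection
$$Pf(z)=(t/\pi)^n\int_{\mathbb C^n}e^{t\langle z,w\rangle}f(w)e^{-t|w|^2}\,dw$$
and the maximal projection $P^+$, which has kernel $|e^{t\langle z,w\rangle}|$, as operators
$$L^{p_1,q_1}_{\omega_1}\to L^{p_2,q_2}_{\omega_2},\qquad 0<p_1,q_1,p_2,q_2\le\infty .$$
"Bounded" means that the norm inequality holds for the bounded, compactly supported functions in the source space. By Lemma 1, the integral formula then defines a bounded operator on the whole space.

### Previous results

The Gaussian $L^p$ theory is in [JPR, DZ, BEY]. Cascante, Fàbrega and Pascuas [CFP] characterized $L^p\to L^q$ boundedness, $1\le p,q\le\infty$, for the weights $(1+r)^\nu e^{-\alpha r^2/2}$. They also treat other kernels. For non-radial weights and unmixed norms there are a one-weight theorem of Isralowitz [I] and a two-weight theorem of Chen [C] under a doubling hypothesis. We consider neither other kernels nor non-radial weights.

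For mixed norms, the best result we know is due to Fang and Tien [FT]. It extends the Banach-range boundedness theorem of Liu, Shi and Wei [LSW]. Let
$$n=1,\quad \omega_1=e^{-\alpha r^2/2},\quad \omega_2=e^{-\beta r^2/2},\quad \Delta=t^2-2\beta t+\alpha\beta,\quad d_i=1/q_i-1/p_i.$$
Then each of $P,P^+$ is bounded exactly when $p_1,q_1\ge1$ and either $\Delta<0$, or $\Delta=0$, $q_1\le q_2$ and $d_2\le d_1$. For compactness, the last two inequalities become strict.

### New results

Put $u=\omega_2$ and $v(s)=e^{-ts^2}/\omega_1(s)$. For $x\ge0$ define the moments
$$a(x)=\|r^xu\|_{L^{q_2}(\mu)},\qquad b(x)=\|s^xv\|_{L^{q_1'}(\mu)}.$$
Lemma 1 shows that neither operator is bounded unless
$$p_1,q_1\ge1\quad\text{and}\quad a(x),b(x)<\infty\ \text{ for all }x\ge0.\tag{H}$$
So assuming (H) loses nothing. The criteria are expressed through the sequence
$$\lambda_j=(1+j)^\gamma\,\frac{t^{j^2}a(j^2)\,b(j^2)}{(j^2+n-1)!}\quad(j\in\mathbb N_0),\qquad \gamma=D\Big(\frac1{p_1}-\frac1{p_2}\Big)_+,$$
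and its tails $\lambda^J=\lambda 1_{[J,\infty)}$.

**Blocks.** Write
$$\delta_g(x,y)=\tfrac12\big(g(x)+g(y)\big)-g\big(\tfrac{x+y}2\big).$$
Let $j_0=0$, and let $j_{i+1}$ be the least integer $j>j_i$ with $\delta_{\log a}(j_i^2,j^2)>1$. Such an integer exists (Section 3). The integer intervals $U_i=[j_i,j_{i+1})$ form a partition $\mathcal U$ of $\mathbb N_0$. Define $\mathcal V$ from $b$ in the same way. For $U\in\mathcal U$ and $V\in\mathcal V$ put
$$V^\circ=V\cap\bigcup_{U:\ \min U\in V}U,\qquad U^\circ=U\cap\bigcup_{V:\ \min V\in U}V.$$

**Sequence norms.** Define $\rho(p,q)$ by $1/\rho(p,q)=(1/q-1/p)_+$. Multiplication by $x$ from $\ell^p$ to $\ell^q$ has norm $\|x\|_{\rho(p,q)}$. Put $q_*=\rho(q_1,q_2)$. With $Q_m=\{j:2^m\le1+j<2^{m+1}\}$, let
$$\|x\|_{\ell(p,q)}=\big\|(\|x1_{Q_m}\|_p)_{m\ge0}\big\|_q .$$
For sequence spaces $X,Y$ set
$$\mathcal N(\lambda;X,Y)=\big\|(\|\lambda1_{V^\circ}\|_X)_{V\in\mathcal V}\big\|_{q_*}+\big\|(\|\lambda1_{U^\circ}\|_Y)_{U\in\mathcal U}\big\|_{q_*}.$$
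Let $\hat p_1=p_1$ if $1<p_1<p_2$, and $\hat p_1=\infty$ otherwise. Let $\hat p_2=p_2$ if $p_1<p_2<\infty$, and $\hat p_2=1$ otherwise. Put
$$X^+=\ell\big(q_2,\rho(\hat p_1,q_2)\big),\qquad Y^+=\ell\big(q_1',\rho(q_1,\hat p_2)\big).$$
If $p_2\le p_1$, these are simply $\ell^{q_2}$ and $\ell^{q_1'}$.

**Theorem A (all weights, all exponents).** Assume (H). Then
$$\|P^+\|\asymp\mathcal N^+(\lambda):=\mathcal N(\lambda;X^+,Y^+),$$
and $P^+$ is compact if and only if $\mathcal N^+(\lambda^J)\to0$ as $J\to\infty$.

Call a moment function *regular* if, for large $x$, its logarithm is $g(x)+O(1)$, where $g\in C^2$ and $\varepsilon\le xg''(x)\le1-\varepsilon$ for some $\varepsilon>0$. The moments of $(1+r)^\nu e^{-cr^m}$ are regular for all $c>0$, $m>1$ and $\nu\in\mathbb R$; see (6.1).

**Theorem B (one arbitrary weight, all exponents).** Assume (H), and that at least one of $a,b$ is regular. Then
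$$\|P\|\asymp\|P^+\|\asymp\|\lambda\|_{q_*}.$$
Each operator is compact if and only if $\lambda\in\ell^{q_*}$ and $\lambda_j\to0$.

**Theorem C (all weights).** Assume (H) and $p_2\le2\le p_1$. Then
$$\|P\|\asymp\mathcal N^0(\lambda):=\mathcal N\big(\lambda;\ell^{\rho(2,q_2)},\ell^{\rho(q_1,2)}\big),$$
and $P$ is compact if and only if $\mathcal N^0(\lambda^J)\to0$.

Infinite values are allowed in these equivalences. In Theorems A and C the constants depend only on $n$, $t$ and the exponents. In Theorem B they also depend on the regular moment function.

**Corollary D.** Let $\omega_1=(1+r)^{\nu_1}e^{-\alpha r^2/2}$ and $\omega_2=(1+r)^{\nu_2}e^{-\beta r^2/2}$ on $\mathbb C^n$, with $\alpha,\beta>0$. Put
$$\kappa=\nu_2-\nu_1+D\max\{1/q_2-1/q_1,\ d_2-d_1\}.$$
Each of $P,P^+$ is compact exactly when $p_1,q_1\ge1$ and either $\Delta<0$, or $\Delta=0$ and $\kappa<-1/q_*$. Each is bounded but not compact exactly when $p_1,q_1\ge1$, $\Delta=\kappa=0$ and $q_1\le q_2$.

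The case $n=1$, $\nu_1=\nu_2=0$ gives both main theorems of [FT]. The equivalence of $P$ and $P^+$ found there does not extend to all weights.

**Proposition E.** For every $n$ and $t$ there are weights such that $P:L^{2,2}_{\omega_1}\to L^{2,2}_{\omega_2}$ is compact and $P^+$ is unbounded.

One case is not settled here: the operator $P$ when neither moment function is regular and $p_2\le2\le p_1$ fails. There Theorem A gives a sufficient condition and (5.3) a necessary one.

**Method.** The proof in [FT] discretizes the radius into unit shells, which suits Gaussian weights. We discretize the degree instead, and let each weight determine its own blocks. Weight-dependent blocks of degrees go back to Lusky [L]. Moment methods for radial Bergman projections on the disc appear in [PR, LW], and [PR] separates a projection from its maximal version in that setting.

## 2. First reductions

Write $z=r\xi$ and $w=s\eta$ with $\xi,\eta\in S$, and put $\tau=trs$. Up to a constant factor, $\omega_2Pf=T(\omega_1f)$, where
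$$TF(r\xi)=u(r)\iint e^{\tau\langle\xi,\eta\rangle}F(s\eta)\,v(s)\,d\sigma(\eta)\,d\mu(s).$$
Define $T^+$ likewise. We study $T$ and $T^+$ from unweighted $L^{p_1,q_1}$ to unweighted $L^{p_2,q_2}$. For $p_1,q_1\ge1$, Hölder's inequality shows that a kernel dominated by $\tilde u(r)\tilde v(s)$ defines an operator of norm at most
$$\|\tilde u\|_{q_2}\|\tilde v\|_{q_1'}.\tag{2.1}$$

Let $\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto the holomorphic homogeneous polynomials of degree $k$. Its kernel is $\binom{k+n-1}{k}\langle\xi,\eta\rangle^k$. Hence the kernel $e^{\tau\langle\xi,\eta\rangle}$ acts on $S$ as
$$\sum_k m_k(\tau)\Pi_k,\qquad m_k(\tau)=\frac{(n-1)!\,\tau^k}{(k+n-1)!}.\tag{2.2}$$
Let $T_N$ be the part of $T$ with $k<N$. Under (H) it is bounded and has finite rank. We write $(\zeta\otimes h)(s\eta)=\zeta(s)h(\eta)$.

Since $u,v>0$, we have $a(x)^{1/x}\to\infty$ and $b(x)^{1/x}\to\infty$. Also $\|P\|\le\|P^+\|$.

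**Lemma 1.** Suppose $P$ is bounded.

(a) Condition (H) holds. Moreover $e^{cr}u\in L^{q_2}(\mu)$ and $e^{cs}v\in L^{q_1'}(\mu)$ for all $c>0$. The integrals $TF$ and $T^+F$ converge absolutely for all $F\in L^{p_1,q_1}$, and norm inequalities extend to all such $F$.

(b) If $L\in\{T,T^+\}$ is compact and $\varepsilon>0$, there are indicators $\chi,\chi'$ of balls centred at $0$ with $\|L-\chi L\chi'\|<\varepsilon$.

*Proof.* (a) For entire $G$, subharmonicity gives $|G(z)|\lesssim M_{p_2}(G,r)$ when $r\ge2|z|$. Since $\omega_2>0$, point evaluations are bounded on the entire functions of the target space. Apply this to $P(\vartheta f)$ with a suitable unimodular function $\vartheta$. We get
$$\int|f|\,e^{t\operatorname{Re}\langle z,w\rangle-t|w|^2}\,dw\lesssim_z\|\omega_1f\|_{p_1,q_1}.$$
Sum over the $4n$ points $z$ of a given large modulus on the real coordinate axes, and use monotone convergence. This gives
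$$\int M_1(F,s)e^{cs}v(s)\,d\mu\lesssim_c\|F\|_{p_1,q_1}\qquad\text{for all }F\text{ and all }c>0.$$

Take $F=1_E\otimes1_Z$, with $E$ inside a fixed set of positive measure on which $v$ is bounded below. Then $\mu(E)\sigma(Z)\lesssim\mu(E)^{1/q_1}\sigma(Z)^{1/p_1}$. Shrinking $E$ or $Z$ gives $q_1,p_1\ge1$. Taking $F$ radial gives $e^{cs}v\in L^{q_1'}$. Absolute convergence follows, and norm inequalities extend by truncation and Fatou's lemma.

Now test $T$ on $\zeta\otimes\eta_1^k$ and optimize over $\zeta$. By (2.2) and $\|\eta_1^k\|_{p_2}\gtrsim2^{-k}$,
$$t^ka(k)b(k)\lesssim2^k(k+n-1)!\,\|T\|.$$
Thus $(a(k)/k!)^{1/k}\to0$, and so $e^{cr}u\in L^{q_2}$.

(b) Let $\chi_R$ be the indicator of $\{|z|\le R\}$. Suppose $(F_i)$ is bounded and $\chi_{R_i}F_i=0$, where $R_i\to\infty$. By (a), $LF_i\to0$ pointwise. By compactness, $LF_i\to0$ in norm. Hence $\|L(1-\chi_{R'})\|\to0$ as $R'\to\infty$. For fixed $R'$, (2.1) gives
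$$\|(1-\chi_R)L\chi_{R'}\|\le e^{-R}\|e^{(tR'+1)r}u\|_{q_2}\,b(0)\to0\qquad(R\to\infty).\qquad\blacksquare$$

In Sections 3–5 we assume (H).

## 3. The blocks

For convex $g$ we have $\delta_g\ge0$ and the following facts.

* **(C1)** If $x\le y\le z$, then $\delta_g(x,z)\ge\delta_g(x,y)+\delta_g(y,z)$. Indeed, the points $y,\frac{x+z}2$ lie between the points $\frac{x+y}2,\frac{y+z}2$ and have the same sum.
* **(C2)** On $[x,y]$, the chord of $g$ exceeds $g$ by at most $2\delta_g(x,y)$. Indeed, a nonnegative concave function is at most twice its midpoint value.
* **(C3)** If $g$ is monotone on $[x,y]$, then $|g(x)-g(y)|\ge2\delta_g(x,y)$.

By Hölder's inequality, $\log a$ and $\log b$ are convex. All blocks are finite. Otherwise, for some $j$, (C2) would keep the chords of $\log a$ over $[j^2,k^2]$ bounded at $j^2+1$ as $k\to\infty$, although their slopes tend to infinity. The same applies to $b$.

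Put
$$\phi_j=\frac{r^{j^2}u}{a(j^2)},\quad\psi_j=\frac{s^{j^2}v}{b(j^2)},\quad\Phi_U=\max_{j\in U}\phi_j,\quad\underline\Phi_U=\min_{j\in U}\phi_j,\quad\Psi_V=\max_{j\in V}\psi_j .$$
The next lemma says that functions in one block overlap substantially, while different blocks behave as if they had disjoint supports. Its constants do not depend on the weights.

**Lemma 2.** For nonnegative sequences $x$ and nonnegative functions $\zeta$:

(a) $\big\|\sum_Ux_U\Phi_U\big\|_{q_2}\lesssim\|x\|_{q_2}\lesssim\big\|\sup_Ux_U\underline\Phi_U\big\|_{q_2}$.

(b) $\big\|(\int\Psi_V\zeta\,d\mu)_V\big\|_{q_1}\lesssim\|\zeta\|_{q_1}$.

(c) There are $\zeta_V\ge0$ such that $\int\zeta_V\psi_j\,d\mu\gtrsim1$ for all $j\in V$, and $\big\|\sum_Vx_V\zeta_V\big\|_{q_1}\lesssim\|x\|_{q_1}$ for all $x$.

*Proof.* Write $q=q_2$, $\delta=\delta_{\log a}$ and $\Phi_i=\Phi_{U_i}$. By definition,
$$\big\|\sqrt{\phi_j\phi_k}\big\|_q=e^{-\delta(j^2,k^2)}.\tag{3.1}$$
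If $j\le k$ are the first and last elements of a block, then $\delta(j^2,k^2)\le1$. So (C2) gives
$$\min(\phi_j,\phi_k)\le\phi_l\le e^2\max(\phi_j,\phi_k)\qquad(j\le l\le k).\tag{3.2}$$
If $j\in U_i$ and $k\in U_{i'}$, then (C1) gives $\delta(j^2,k^2)\ge|i-i'|-1$. By (3.1) and (3.2), $\|\sqrt{\Phi_i\Phi_{i'}}\|_q\lesssim e^{-|i-i'|}$.

Since $\phi_j\to0$ pointwise, we can partition $(0,\infty)$ into measurable sets $\Omega_{i'}$ on which $\Phi_{i'}=\max_i\Phi_i$. Then
$$\|\Phi_i1_{\Omega_{i'}}\|_q\lesssim e^{-|i-i'|}.\tag{3.3}$$
With $\theta=\min(1,q)$ we obtain
$$\Big\|1_{\Omega_{i'}}\sum_ix_i\Phi_i\Big\|_q^\theta\lesssim\sum_ix_i^\theta e^{-\theta|i-i'|}.$$
Young's inequality in $\ell^{q/\theta}$ gives the first half of (a).

For the first and last elements $j,k$ of $U_i$, Hölder's inequality and (3.1) give
$$e^{-2}\le\|\min(\phi_j,\phi_k)\|_q\,\|\max(\phi_j,\phi_k)\|_q .$$
Hence $\|\underline\Phi_{U_i}\|_q\gtrsim1$ by (3.2). Let $E_i=\bigcup_{|i'-i|\le N}\Omega_{i'}$. By (3.3), if $N=N(q)$ is large, then $\|\underline\Phi_{U_i}1_{E_i}\|_q\gtrsim1$. Each point lies in at most $2N+1$ sets $E_i$. This gives the second half of (a).

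The same argument applies to $\psi_j$ with $q=q_1'$. The upper estimate gives (b) by duality. For (c), choose a unit vector $\zeta_V\ge0$ in $L^{q_1}$, supported in the corresponding set $E_i$, with $\int\zeta_V\min_{j\in V}\psi_j\,d\mu\gtrsim1$. The supports have bounded overlap. ∎

**Lemma 3.** Let $I$ be a finite interval in $\mathbb N_0$. Suppose $\lambda_j\asymp e^{-g(j^2)}$ on $I$, where $g$ is continuous on $[(\min I)^2,(\max I)^2]$ and $g''(x)\ge\varepsilon/x$ in the interior. Then there is a *peak* $j_I\in I$ with
$$\lambda_j\lesssim\lambda_{j_I}e^{-\varepsilon|j-j_I|/4}\qquad(j\in I).$$

*Proof.* We have
$$\delta_g\big(j^2,(j+1)^2\big)\ge\frac{(2j+1)^2}8\cdot\frac\varepsilon{(j+1)^2}\ge\frac\varepsilon8.\tag{3.4}$$
Let $j_I$ minimize $g(j^2)$ on $I$. By convexity, $g(j^2)$ does not decrease as $j$ moves away from $j_I$. Also, $g$ is monotone on all but at most one of the intervals $[j^2,(j+1)^2]$. By (C3), all steps but at most one increase $g$ by at least $\varepsilon/4$. ∎

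Stirling's formula gives
$$\lambda_j\asymp t^{j^2}a(j^2)b(j^2)e^{-g_0(j^2)},\qquad g_0(x)=x\log x-x+\tfrac{D-\gamma}2\log(x+D).\tag{3.5}$$
Since $0\le\gamma\le D$, we have $g_0''(x)\ge1/(2x)$ and $xg_0''(x)\to1$.

Fix $J\ge0$. A *cell* is a nonempty set $C=U\cap V\cap[J,\infty)$. By (C2), on the range of degrees of a cell, $\log a+\log b$ is within $4$ of an affine function. So Lemma 3 gives a peak $j_C$ with
$$\lambda_j\lesssim\lambda_{j_C}e^{-|j-j_C|/8}\qquad(j\in C).\tag{3.6}$$
Let $\lambda^\flat$ equal $\lambda$ at the peaks and $0$ elsewhere. For every union $W$ of cells,
$$\|\lambda1_W\|_{\ell(p,q)}\asymp\|\lambda^\flat1_W\|_{\ell(p,q)}.\tag{3.7}$$
Indeed, by (3.6), $\lambda1_W$ is dominated by the sum over $h\in\mathbb Z$ of $e^{-|h|/8}$ times the shift of $\lambda^\flat1_W$ by $h$. This shift changes the dyadic index by at most $1+|h|$, so its norm on $\ell(p,q)$ grows at most polynomially in $|h|$.

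**Lemma 4.** Let $A=(A_{UV})$ be a matrix of positive operators from an $\ell^{q_1}$-sum of Lebesgue spaces indexed by $\mathcal V$ to an $\ell^{q_2}$-sum indexed by $\mathcal U$. Suppose $A_{UV}=0$ when $U\cap V=\emptyset$. Let $c_V$ be the norm of the partial column $(A_{UV})_{U:\min U\in V}$, and $r_U$ the norm of the partial row $(A_{UV})_{V:\min V\in U}$. Then
$$\|A\|\asymp\|(c_V)\|_{q_*}+\|(r_U)\|_{q_*}.$$

*Proof.* Let $A'$ keep the entries with $\min U\in V$, and let $A''$ keep those with $\min V\in U$. Two intersecting intervals satisfy at least one of these conditions. Thus $A',A''\le A\le A'+A''$, and positivity gives $\|A\|\asymp\|A'\|+\|A''\|$.

Each row of $A'$ has at most one nonzero entry, so $A'$ is the direct sum of its columns. Likewise $A''$ is the direct sum of its rows. The norm of a direct sum, acting from an $\ell^{q_1}$-sum to an $\ell^{q_2}$-sum, is the $\ell^{q_*}$-norm of the norms of the summands. ∎

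The cells that occur in the partial column $V$ make up $V^\circ\cap[J,\infty)$. Those in the partial row $U$ make up $U^\circ\cap[J,\infty)$.

## 4. The maximal projection

Define kernels on $S\times S$, and denote the corresponding operators by the same symbols:
$$H_j^-=(1+j)^{D-\gamma}1_{\{(1+j)|\xi-\eta|\le1\}},\qquad H_j^+=\frac{(1+j)^{D-\gamma}}{(1+(1+j)|\xi-\eta|)^{D+1}}.$$
Then
$$H_j^-\lesssim H_j^+\le(1+|j-l|)^{2D+1}H_l^+.\tag{4.1}$$
Let $Z(\varepsilon)$ be the Euclidean cap in $S$ of radius $\varepsilon\le 1$ about $(1,0,\dots,0)$. It has measure $\asymp\varepsilon^D$. The kernel of $T^+$ is
$$\mathcal K=u(r)v(s)\,e^{\tau-\tau|\xi-\eta|^2/2}.$$

**Lemma 5.** For every $J\ge0$,
$$\sum_j\lambda_j\phi_j(r)\psi_j(s)H_j^-\lesssim\mathcal K,\qquad \mathcal K\,1_{\{\tau\ge J^2\}}\lesssim\sum_{j\ge J}\lambda_j\phi_j(r)\psi_j(s)H_j^+.$$

*Proof.* By Stirling's formula,
$$(1+j)^{D-\gamma}\lambda_j\phi_j\psi_j\asymp uv\,e^{\tau-I_j},\qquad I_j=\tau-j^2-j^2\log(\tau/j^2),\quad I_0=\tau.$$
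The inequality $\log y\le y-1$ at $y=\sqrt\tau/j$ gives $I_j\ge(\sqrt\tau-j)^2$. On the support of $H_j^-$ we have $\sqrt\tau|\xi-\eta|\le1+|\sqrt\tau-j|$. So the first sum is at most a constant times
$$\mathcal K\sum_j\exp\Big(-(\sqrt\tau-j)^2+\tfrac12(1+|\sqrt\tau-j|)^2\Big)\lesssim\mathcal K.$$
For the second estimate, keep only $j=\lfloor\sqrt\tau\rfloor$. Then $I_j\le9/2$, because $y-\log(1+y)\le y^2/2$ for $y\ge0$. Also $(1+j)|\xi-\eta|\le2+\sqrt\tau|\xi-\eta|$. So this term dominates $\mathcal K$. ∎

**Lemma 6.** Let $x\ge0$ be finitely supported. For either choice of sign:

(a) The map $G\mapsto(x_jH_j^\pm G)_j$ from $L^{p_1}(\sigma)$ to $\ell^{q_2}(L^{p_2})$ has norm $\asymp\|x\|_{X^+}$.

(b) The map $(G_j)\mapsto\sum_jx_jH_j^\pm G_j$ from $\ell^{q_1}(L^{p_1})$ to $L^{p_2}(\sigma)$ has norm $\asymp\|x\|_{Y^+}$.

*Proof.* It suffices to prove upper bounds for $H^+$ and lower bounds for $H^-$.

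If $p_2\le p_1$, then $\gamma=0$, the $H_j^+$ are uniformly bounded on $L^{p_1}$, and $H_j^-1\gtrsim1$. The two norms are therefore comparable to $\|x\|_{q_2}$ and $\|x\|_{q_1'}$, as claimed.

Let $p_1<p_2$. For $j\in Q_m$ we have $H_j^+\asymp K_m:=H^+_{2^m-1}$. Young's inequality for integral kernels gives
$$\|K_mG\|_{p_2}\lesssim2^{mD(1/p-1/p_1)}\|G\|_p\qquad(1\le p\le p_2).$$
We claim the Hardy–Littlewood type inequality
$$\big\|(\|K_mG\|_{p_2})_m\big\|_{\hat p_1}\lesssim\|G\|_{p_1}.\tag{4.2}$$
For $p_1=1$ it is immediate. For $p_1>1$ we use the classical interpolation argument. Give the point $m\in\mathbb N_0$ mass $2^{-mD}$. The sublinear map $G\mapsto(2^{mD/p_1}\|K_mG\|_{p_2})_m$ is then of weak types $(1,1)$ and $(p_2,p_2)$. Marcinkiewicz's theorem gives strong type $(p_1,p_1)$, which is (4.2). Hölder's inequality now gives the upper bound in (a).

For the lower bound, let $B_m=Z(2^{-m-2})$ and $\vartheta_m=\sigma(B_m)^{-1/p_1}1_{B_m}$. If $j\in Q_m$, then $H_j^-\ge2^{m(D-\gamma)}$ on $B_m\times B_m$. Thus, for $G\ge0$,
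$$\|H_j^-G\|_{p_2}\gtrsim2^{mD/p_1'}\int_{B_m}G\,d\sigma .$$
Given $y_0,\dots,y_M\ge0$, take $G=\max_my_m\vartheta_m$ if $p_1>1$, and $G=\|y\|_\infty\vartheta_M$ if $p_1=1$. Then $\|G\|_{p_1}\le\|y\|_{\hat p_1}$, and $\|H_j^-G\|_{p_2}\gtrsim y_m$ for $j\in Q_m$. Optimizing over $y$ proves (a).

All exponents in (b) are now at least $1$, and the kernels are symmetric. So (b) is the dual of (a) with $(p_1,p_2,q_2)$ replaced by $(p_2',p_1',q_1')$. This substitution preserves $\gamma$ and replaces $\hat p_1$ by $(\hat p_2)'$. Finally, $\rho((\hat p_2)',q_1')=\rho(q_1,\hat p_2)$. ∎

### Proof of Theorem A

Fix $J$. Put $A^\pm_{UV}=\lambda_{j_C}H^\pm_{j_C}$ if $C=U\cap V\cap[J,\infty)$ is nonempty, and $A^\pm_{UV}=0$ otherwise. Lemmas 4 and 6, together with (3.7), give
$$\|A^\pm\|_{\ell^{q_1}(L^{p_1})\to\ell^{q_2}(L^{p_2})}\asymp\mathcal N^+(\lambda^J).$$
Let $L_J^\pm$ be the operator with kernel $\sum_{j\ge J}\lambda_j\phi_j\psi_jH_j^\pm$. We claim that
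$$\|L_J^+\|\lesssim\mathcal N^+(\lambda^J)\lesssim\|L_J^-\|.\tag{4.3}$$

*Upper bound.* We may assume $p_2\ge1$, since raising $p_2<1$ to $1$ increases the target norm and changes neither $\lambda$ nor $\mathcal N^+$. For $F\ge0$ put $G_V=\int\Psi_V(s)F(s\,\cdot)\,d\mu(s)$. Minkowski's inequality and Lemma 2(b) give $\|G\|_{\ell^{q_1}(L^{p_1})}\lesssim\|F\|_{p_1,q_1}$. By (3.6) and (4.1), $\sum_{j\in C}\lambda_jH_j^+\lesssim\lambda_{j_C}H^+_{j_C}$. Therefore
$$L_J^+F(r\xi)\lesssim\sum_U\Phi_U(r)\,(A^+G)_U(\xi).$$
Minkowski's inequality and Lemma 2(a) give $\|L_J^+\|\lesssim\|A^+\|$.

*Lower bound.* Given $G_V\ge0$, take $F=\sum_V\zeta_V\otimes G_V$. By Lemma 2(c), $\|F\|_{p_1,q_1}\lesssim\|G\|_{\ell^{q_1}(L^{p_1})}$, and for every $U$,
$$L_J^-F(r\xi)\gtrsim\underline\Phi_U(r)\,(A^-G)_U(\xi).$$
Lemma 2(a) gives $\|L_J^-\|\gtrsim\|A^-\|$. This proves (4.3). Taking $J=0$ and using Lemma 5 gives the norm estimate.

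*Sufficiency for compactness.* Suppose $\mathcal N^+(\lambda^J)\to0$. We show that **both** $T^+$ and $T$ are compact. Let $0\le\varphi\le1$ be continuous and compactly supported on $[0,\infty)$, with $\varphi=1$ on $[0,J^2]$. Split the kernel using $\varphi(\tau)$ and $1-\varphi(\tau)$. By Lemma 5 and (4.3), the second part has norm $\lesssim\mathcal N^+(\lambda^J)$.

The first part has the form
$$(1+r)u(r)\,(1+s)v(s)\,k(z,w),\qquad k\in C_0(\mathbb C^n\times\mathbb C^n).$$
By Stone–Weierstrass, $k$ is a uniform limit of finite sums of products $k_1(z)k_2(w)$ of $C_0$ functions. By (2.1), this part is a norm limit of finite-rank operators. Compactness follows.

*Necessity for compactness.* Let $T^+$ be compact, and choose $\chi,\chi'$ as in Lemma 1(b). By Lemma 5 and positivity, $\|L_J^--\chi L_J^-\chi'\|\lesssim\varepsilon$ for all $J$. If $\tau\le\tau_0$ on the product of the two balls, then the kernel of $\chi L_J^-\chi'$ is at most
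$$uv\sum_{j\ge J}(1+j)^D\tau_0^{j^2}/(j^2)!.$$
So its norm tends to $0$ by (2.1). Hence $\|L_J^-\|\to0$, and (4.3) gives $\mathcal N^+(\lambda^J)\to0$. ∎

## 5. The Fock projection

We use two published results.

**Ryll–Wojtaszczyk polynomials [RW].** For every $k$ there is a holomorphic homogeneous polynomial of degree $k$ with supremum $1$ on $S$ and $L^2(\sigma)$-norm at least a constant $c_n>0$.

**The Krivine–Kalton inequality [K].** Let $Y$ be a quasi-Banach lattice that is lattice $p$-convex for some $p>0$. Every bounded linear operator $L$ from a quasi-Banach lattice into $Y$ satisfies
$$\Big\|\big(\textstyle\sum|LF_j|^2\big)^{1/2}\Big\|\le c_Y\|L\|\,\Big\|\big(\textstyle\sum|F_j|^2\big)^{1/2}\Big\|$$
for finite families $(F_j)$. This applies to $Y=L^{p_2,q_2}$, which is $\min(1,p_2,q_2)$-convex. Complex scalars are handled by taking real and imaginary parts.

### 5.1. Lower bounds for arbitrary weights

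Assume that $T$ is bounded. We construct holomorphic polynomials $h_j$, involving only degrees $\ge j^2-j$, and functions $\tilde h_j\ge0$ on $S$, such that
$$\|h_j\|_{p_1}\lesssim1\lesssim\|\tilde h_j\|_{p_2},\qquad|T(\zeta_V\otimes h_j)|\gtrsim\lambda_j\,\phi_j\otimes\tilde h_j\quad(j\in V).\tag{5.1}$$

*Case $p_2\le p_1$.* Let $h_j$ be a Ryll–Wojtaszczyk polynomial of degree $j^2$, and let $\tilde h_j=|h_j|$. By Hölder's inequality, a function with comparable $L^2(\sigma)$ and $L^\infty(\sigma)$ norms has all its $L^p(\sigma)$ quasi-norms comparable. So (5.1) follows from (2.2) and Lemma 2(c).

*Case $p_1<p_2$.* Let
$$h(\xi)=\xi_1^{j^2-j}\Big(\frac{1+\xi_1+\dots+\xi_1^j}{1+j}\Big)^2=\sum_{|l|\le j}c_l\,\xi_1^{j^2+l}.$$
Here $c_l=c_{-l}\ge0$ and $\sum c_l=1$, so $\|h\|_\infty=1$. Averaging over the rotations $\xi\mapsto e^{i\theta}\xi$ gives
$$\|h\|_1\le(1+j)^{-1}\int_S|\xi_1|^{j^2-j}\,d\sigma\lesssim(1+j)^{-D},$$
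because $\int_S|\xi_1|^k\,d\sigma\asymp(1+k)^{1-n}$. Put
$$h_j=(1+j)^{D/p_1}h,\qquad\tilde h_j=(1+j)^{D/p_2}1_{Z(1/(2+2j))}.$$
These satisfy the norm bounds in (5.1).

On the cap $Z(1/(2+2j))$ we have $\operatorname{Re}\xi_1\ge1-\frac1{8(1+j)^2}$ and $|\arg\xi_1|\le\frac\pi{4(1+j)}$. Hence, on this cap,
$$\operatorname{Re}\big(e^{-ij^2\arg\xi_1}\xi_1^{j^2+l}\big)\ge\tfrac12\qquad(|l|\le j).$$
For $N=j^2+n-1$ and $0\le l\le j$,
$$\frac{(N+l)!\,(N-l)!}{(N!)^2}\le\exp\frac{l^2}{N-l+1}\le e^2.$$
The arithmetic–geometric mean inequality gives $m_{j^2+l}(\tau)+m_{j^2-l}(\tau)\gtrsim m_{j^2}(\tau)$ for all $\tau$. Thus $\sum_lc_lm_{j^2+l}\gtrsim m_{j^2}$, and (5.1) follows from (2.2) and Lemma 2(c).

In either case, let $\Theta_J$ be the infimum of $\|L\|$ over bounded operators $L$ that agree with $T$ on all the functions $\zeta_V\otimes h_j$ with $j\in V$ and $j\ge J$. Then
$$\Theta_0\le\|T\|,\qquad\text{and}\qquad\Theta_J\to0\ \text{ if }T\text{ is compact}.$$
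To see the second statement, take $\chi,\chi'$ from Lemma 1(b) and let $L=T-\chi T_N\chi'$. By (2.1), $\|\chi(T-T_N)\chi'\|\to0$, so $\|L\|\lesssim\varepsilon$ for large $N$. This $L$ agrees with $T$ on $\zeta_V\otimes h_j$ whenever $j^2-j\ge N$.

Let $y\ge0$ be finitely supported in $[J,\infty)$. Apply the Krivine–Kalton inequality to the functions $y_j\zeta_V\otimes h_j$, $j\in V$. By (5.1) and Lemma 2(a),(c),
$$\Big\|\Big(\big\|\big(\textstyle\sum_{j\in U}\lambda_j^2y_j^2\tilde h_j^2\big)^{1/2}\big\|_{p_2}\Big)_U\Big\|_{q_2}\lesssim\Theta_J\Big\|\Big(\big\|\big(\textstyle\sum_{j\in V}y_j^2|h_j|^2\big)^{1/2}\big\|_{p_1}\Big)_V\Big\|_{q_1}.\tag{5.2}$$
Call a set $W\subset\mathbb N_0$ a *matching* if it meets every block of $\mathcal U$ and of $\mathcal V$ at most once. For $y$ supported on a matching, (5.2) gives $\|\lambda y\|_{q_2}\lesssim\Theta_J\|y\|_{q_1}$. Hence
$$\|\lambda^J1_W\|_{q_*}\lesssim\Theta_J\qquad\text{for every matching }W.\tag{5.3}$$

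### 5.2. Proof of Theorem B

Suppose $b$ is regular, with $\log b=g+O(1)$. If $a$ is regular, interchange the two partitions in what follows.

For large $j\le k$ in one block $V$, (C1) and (3.4) give
$$1\ge\delta_{\log b}(j^2,k^2)\ge\varepsilon(k-j)/8-O(1).$$
So the blocks of $\mathcal V$ have bounded size.

On the range of degrees of a block $U$, $\log a$ is within $2$ of an affine function. Also $(g_0-g)''\ge\varepsilon/(2x)$ for $x\ge J_0^2$, if $J_0$ is large. By (3.5) and Lemma 3, $\lambda$ decays geometrically from a peak on $U\cap[\max(J,J_0),\infty)$. The indices below $J_0$ affect only the constants. Thus, for fixed $p,q$, all $J$, and every block $B$ of either partition,
$$\|\lambda^J1_B\|_{\ell(p,q)}\lesssim\|\lambda^J1_B\|_\infty.\tag{5.4}$$
Consequently $\mathcal N^+(\lambda^J)\lesssim\|\lambda^J\|_{q_*}$. Section 4 now gives the upper bounds and the sufficiency for compactness, for both operators.

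Conversely, let $P$ be bounded. Let $W$ contain one maximum point of $\lambda$ from each nonempty set $U\cap[J,\infty)$. Since the blocks of $\mathcal V$ have bounded size, $W$ is a union of boundedly many matchings. By (5.4) and (5.3),
$$\|\lambda^J\|_{q_*}\lesssim\|\lambda^J1_W\|_{q_*}\lesssim\Theta_J.$$
So $\|\lambda\|_{q_*}\lesssim\|P\|\le\|P^+\|$, and $\lambda_j\to0$ if $P$ is compact. If $P^+$ is compact, then so is $P$, by Section 4. ∎

### 5.3. Proof of Theorem C

Let $\mathcal M_J$ be the norm of multiplication by $\lambda^J$ from $(\bigoplus_V\ell^2(V))_{q_1}$ to $(\bigoplus_U\ell^2(U))_{q_2}$. Apply Lemma 4 to this operator. The norm of a partial column is the $\ell^{\rho(2,q_2)}$-norm of the numbers $\max_C\lambda$ over its cells $C$. For a partial row, it is their $\ell^{\rho(q_1,2)}$-norm. By (3.6) and (3.7),
$$\mathcal M_J\asymp\mathcal N^0(\lambda^J).$$

*Lower bound.* Let $P$ be bounded. Since $p_2\le p_1$, the $h_j$ are Ryll–Wojtaszczyk polynomials. The function $(\sum x_j^2|h_j|^2)^{1/2}$ has both its $L^2$ and $L^\infty$ norms comparable to $\|x\|_2$. Hence all its $L^p$ quasi-norms are comparable to $\|x\|_2$. So (5.2) says that $\mathcal M_J\lesssim\Theta_J$. This gives the lower norm bound and the necessity for compactness.

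*Upper bound.* It suffices to show $\|T-T_{J^2}\|\lesssim\mathcal M_J$, because $T_0=0$ and $T_{J^2}$ has finite rank. We may take $p_1=p_2=2$, which does not decrease the operator norm and does not change $\lambda$. The computation below applies first to test functions, and then to all $F$ by Lemma 1.

We have $(\log\Gamma)''(x+n)\lesssim1/(1+x)$. So $\log\Gamma(x+n)$ is within $O(1)$ of its chord on $[j^2,(j+1)^2]$, and therefore
$$m_k(\tau)\lesssim m_{j^2}(\tau)+m_{(j+1)^2}(\tau)\qquad(j^2\le k\le(j+1)^2).$$
Write $F_s=F(s\,\cdot)$ and put
$$y_j^2=\sum_{k:\,|\sqrt k-j|\le1}\Big(\int\psi_j(s)\|\Pi_kF_s\|_2\,d\mu(s)\Big)^2.$$
By (2.2) and orthogonality,
$$M_2\big((T-T_{J^2})F,r\big)\lesssim\Big(\sum_{j\ge J}\lambda_j^2\phi_j(r)^2y_j^2\Big)^{1/2}\le\sum_U\Phi_U(r)\,\|\lambda^Jy1_U\|_2.$$
Each $k$ occurs for at most three values of $j$. Minkowski's and Bessel's inequalities therefore give
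$$\|y1_V\|_2\lesssim\int\Psi_V(s)M_2(F,s)\,d\mu(s).$$
Lemma 2(a),(b) now yields $\|(T-T_{J^2})F\|_{2,q_2}\lesssim\mathcal M_J\|F\|_{2,q_1}$. ∎

## 6. Explicit weights

For $c,m>0$ and $x\ge1$, Stirling's formula (or direct maximization when $q=\infty$) gives
$$\big\|r^x(1+r)^\nu e^{-cr^m}\big\|_{L^q(\mu)}\asymp\Big(\frac x{ecm}\Big)^{x/m}x^{\frac1m(\nu+\frac{2n}q)-\frac1{2q}}.\tag{6.1}$$
The logarithm $g$ of the right side satisfies $xg''(x)\to1/m$. So these moments are regular when $m>1$.

### Proof of Corollary D

By Lemma 1 we may assume $p_1,q_1\ge1$. If $\alpha\ge2t$, then $\Delta>0$ and $b(x)=\infty$ for large $x$, so both operators are unbounded. If $\alpha<2t$, then (3.5) and (6.1) with $m=2$ give
$$\lambda_j\asymp\Big(\frac{t^2}{\beta(2t-\alpha)}\Big)^{j^2/2}(1+j)^{\nu_2-\nu_1+\gamma+D(1/q_2-1/q_1)}.$$
The exponent of $1+j$ equals $\kappa$, and $\Delta=t^2-\beta(2t-\alpha)$. Apply Theorem B. ∎

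### Proof of Proposition E

*Prescribing moments.* Suppose $g\in C^2[0,\infty)$, $g'\to\infty$, and $g''=l^{-2}$, where $l>0$ is $K$-Lipschitz with $K\ge1$. We construct a weight $\omega$ with $\|r^x\omega\|_2\asymp e^{g(x)}$.

Put $\omega=1$ on $(0,e^{g'(0)}]$. On the rest of the half-line, let $\omega^2\,d\mu$ be the image of $e^{2(g(y)-yg'(y))}dy/l(y)$ under $r=e^{g'(y)}$. With $B=g(x)-g(y)-(x-y)g'(y)\ge0$,
$$\|r^x\omega\|_2^2=O(e^{2g'(0)x})+e^{2g(x)}\int_0^\infty e^{-2B}\frac{dy}{l(y)}.$$
The first term is nonnegative and is $O(e^{2g(x)})$ by convexity. Where $|y-x|\le l(x)/(2K)$, we have $l(y)\asymp l(x)$ and $B\le1/2$. This range contributes $\asymp1$ to the integral. Elsewhere $l(y)\le3K|x-y|$, so $1/l(y)\le3K|\partial_yB|$, and the contribution is at most $3K$. This proves the claim.

*The weights.* Take all four exponents equal to $2$. Choose $g_b$ and $g_a$ with
$$g_b'(x)=\log\log(x+n+8),\qquad g_a(x)=\log\Gamma(x+n)-x\log t-g_b(x).$$
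Then $(g_b'')^{-1/2}=\sqrt{(x+n+8)\log(x+n+8)}$ is Lipschitz. Also $g_a''\asymp(1+x)^{-1}$ and $|g_a'''|\lesssim(1+x)^{-2}$, so $(g_a'')^{-1/2}$ is Lipschitz. Choose $u,v$, and hence $\omega_1,\omega_2$, with $a\asymp e^{g_a}$ and $b\asymp e^{g_b}$. Then $\lambda_j\asymp1$. For these exponents $\mathcal N^0(\lambda)\asymp\|\lambda\|_\infty$, so $P$ is bounded by Theorem C.

As in Section 5.2, the lower bound on $g_a''$ shows that the blocks of $\mathcal U$ have bounded size. On the other hand, for each fixed $N$ we have $\delta_{g_b}(j^2,(j+N)^2)\to0$ as $j\to\infty$. Hence, for large $j$, $\delta_{\log b}(j^2,(j+N)^2)$ is at most a constant $c_0$ independent of $N$. By (C1), the interval $[j,j+N]$ then meets at most $c_0+2$ blocks of $\mathcal V$. So these blocks have unbounded size. Since $|V^\circ|\ge|V|-\sup_U|U|$,
$$\mathcal N^+(\lambda)\gtrsim\sup_V|V^\circ|^{1/2}=\infty.$$
By Theorem A, $P^+$ is unbounded.

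*Making $P$ compact.* By positivity, there is $f\ge0$ in the source space with $\|\omega_2P^+f\|_{2,2}=\infty$. Choose $0<\varepsilon(r)\le1$ tending to $0$ so slowly that $\|\varepsilon\omega_2P^+f\|_{2,2}=\infty$, and replace $\omega_2$ by $\varepsilon\omega_2$. Then $P^+$ remains unbounded, while $\lambda_j$ is multiplied by $\|\varepsilon\phi_j\|_2$. This factor tends to $0$, because
$$\|1_{(0,R]}\phi_j\|_2\le R^{j^2}a(0)/a(j^2)\to0\qquad\text{for every }R.$$
By Theorem C, $P$ is now compact. ∎

## References

[BEY] H. Bommier-Hato, M. Engliš, E.-H. Youssfi, *Bergman-type projections in generalized Fock spaces*, arXiv:1105.5600.

[CFP] C. Cascante, J. Fàbrega, D. Pascuas, *Boundedness of the Bergman projection on generalized Fock–Sobolev spaces on $\mathbb C^n$*, arXiv:1712.05257.

[C] J. Chen, *Weighted theory of Toeplitz operators on the Fock spaces*, arXiv:2501.13571.

[DZ] M. Dostanić, K. Zhu, *Integral operators induced by the Fock kernel*, arXiv:math/0612433.

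[FT] X. Fang, P. T. Tien, *Fock projections between Gaussian mixed-norm spaces: full-range boundedness and compactness*, arXiv:2610.41461.

[I] J. Isralowitz, *Invertible Toeplitz products, weighted norm inequalities, and $A_p$ weights*, arXiv:1109.0306.

[JPR] S. Janson, J. Peetre, R. Rochberg, *Hankel forms and the Fock space*, Rev. Mat. Iberoamericana 3 (1987), 61–138.

[K] N. J. Kalton, *Convexity conditions for non-locally convex lattices*, Glasgow Math. J. 25 (1984), 141–152.

[LW] Y. Li, Z. Wang, *Strong and weak-type estimates for radial weighted Bergman projections*, arXiv:2607.10742.

[LSW] Liu, Shi, Wei, *Boundedness of Fock projections between mixed norm spaces*, Theorem 1.1, as cited in [FT].

[L] W. Lusky, *On the isomorphism classes of weighted spaces of harmonic and holomorphic functions*, Studia Math. 175 (2006), 19–45.

[PR] J. Á. Peláez, J. Rättyä, *Bergman projection induced by radial weight*, arXiv:1902.09837.

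[RW] J. Ryll, P. Wojtaszczyk, *On homogeneous polynomials on a complex ball*, Trans. Amer. Math. Soc. 276 (1983), 107–116.
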